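\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Barriers for a Cylinder in a Kinetic Gas]{A Comparison Proof of the
Approach to Equilibrium of a Body in a Sea of Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cylinder is pushed by a constant force through a collisionless gas, whose
particles it reflects partly specularly and partly diffusely. Chen and
Strauss showed that its velocity approaches equilibrium exactly at the rate
$t^{-d-p}$, where $p\in[0,2]$ is determined by the reflection kernel. We give
a short proof of their two-sided estimate, including the endpoint $p=0$, by
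comparing the velocity with two explicit barriers. Existence is proved
separately. The velocity is Lipschitz, and an example shows that it need not
be $C^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A body that accelerates through a rarefied gas catches up with some of the
particles it has already hit. The drag therefore depends on the entire past
of the motion, and the body reaches its terminal velocity at an algebraic
rate instead of an exponential one.

Caprino, Marchioro and Pulvirenti \cite{CMP} found the rate $t^{-d-2}$ for
specular reflection in $d$ dimensions. Aoki, Cavallaro, Marchioro and
Pulvirenti \cite{ACMP} found $t^{-d-1}$ for Maxwellian re-emission. Chen and
Strauss \cite{CS} allowed a mixture of specular reflection and a general
diffuse law, and obtained $t^{-d-p}$. Their theorem is the subject of this
paper. Later work treats velocity reversal \cite{CS2}, forces acting on the
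particles \cite{CS3}, a distant wall \cite{Koike}, and uniqueness for a
diffusely reflecting disk \cite{IS}. The book \cite{BCM} surveys the field.

The proofs of the sharp rate that we know of follow the scheme of \cite{CMP}.
The desired bounds are built into a class of trial motions, and this class is
shown to be invariant under an iteration. In \cite{CS}, and in the
corresponding part of \cite{CS2}, the trial motions must be kept monotone up
to a time of order $\log(1/\gamma)$, where $\gamma$ is the initial distance
from equilibrium. After that time the recollisions at the two ends of the
body are estimated separately, and one end is shown to dominate the other.
The iteration closes because $\gamma^p$ is small, which requires $p>0$.

We work directly with a solution. To show that it does not cross a barrier,
it is enough to examine the times at which the violation would be larger than
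ever before. At such a time all the past increments of the velocity are
controlled by those of the barrier, and these increments determine which
particles recollide. For the lower bound, which is the delicate one, the body
is then moving faster than ever before, so \emph{there is no recollision at
its rear end at all}. The monotonicity, the cutoff time, the competition
between the two ends and the invariance of the asymptotic class all drop out
of the proof.

Here is the problem in detail. The body is a cylinder of unit mass in $\R^d$
that moves along its horizontal axis with velocity $V(t)$, and
\begin{equation}\label{newton}
V'(t)=E-F(t),\qquad V(0)=V_0 ,
\end{equation}
where $E>0$ is constant and $F$ is the drag. The particles move freely
between collisions with the body. Their initial density is
$f_0=a_0(u)b(\xi)$, where $u\in\R$ and $\xi\in\R^{d-1}$ are the horizontal
and transverse velocities. At the ends of the cylinder a fraction
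$\alpha\in[0,1)$ of them is reflected specularly. The rest is re-emitted
according to a kernel $k(w,w')b(\xi)$, where $w'$ and $w$ are the horizontal
speeds relative to the body before and after the collision. The second moment
$\int_0^\infty w^2k(w,w')\,dw$ is comparable to $|w'|^p$ for small $w'$. Let
$F_0(V)$ be the drag computed without recollisions, and define $V_\infty$ by
$F_0(V_\infty)=E$. The equations for the incoming and outgoing densities
$f_-,f_+$ and the Assumptions A1--A5 are written out in Section~\ref{S:force}.
Throughout, either $d\ge2$ and $0\le p\le2$, or $d=1$ and $0<p\le2$.

\begin{theorem}\label{T:exist}
Assume A1--A5. If $\gamma=V_\infty-V_0>0$ is small enough, the problem has a
solution on $[0,\infty)$. This means that $V$ is locally Lipschitz, $f_\pm$
are nonnegative and bounded, and \eqref{newton}, \eqref{reflect},
\eqref{flight} and \eqref{force} hold almost everywhere. The densities are
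given explicitly in terms of $V$ and $f_0$ by \eqref{series}.
\end{theorem}

\begin{theorem}\label{T:rate}
Assume A1--A5. There are constants $c,C>0$ such that, for all small enough
$\gamma>0$, every solution satisfies
\begin{equation}\label{main}
\gamma e^{-B_\infty t}
+\Big(\frac t{1+t}\Big)^{p+2}\frac{c\gamma^{p+1}}{(1+t)^{d+p}}
\le V_\infty-V(t)\le
\gamma e^{-B_0t}+\frac{C\gamma^{p+1}}{(1+t)^{d+p}}
\end{equation}
for all $t\ge0$. Here $B_0=\min_{[V_0,V_\infty]}F_0'>0$ and
$B_\infty=\max_{[V_0,V_\infty]}F_0'$.
\end{theorem}

Theorem~\ref{T:rate} contains the main result \cite[Theorem 1.2]{CS}. There
the algebraic term of the lower bound is $c\gamma^{p+1}t^{-d-p}$ for
$t>2t_0(\gamma)$, whereas \eqref{main} gives it for all $t\ge1$.
Theorem~\ref{T:exist} differs from \cite[Theorem 1.1]{CS} in one respect: that
statement asserts $V\in C^1$. We do not prove this in general, and in fact it
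can fail under A1--A5, as we show in Section~\ref{S:reg}. Solutions with
$V\in C^1$ are of course covered by Theorem~\ref{T:rate}.

Section~\ref{S:force} sets up the equations. In Section~\ref{S:gas} we solve
for the gas when the motion is given, and in Section~\ref{S:est} we bound the
recollision force by the increments of $V$. Section~\ref{S:motion} contains
the two barriers, and the theorems follow in Section~\ref{S:proofs}.
Section~\ref{S:reg} discusses the continuity of $V'$ and is not used in the
proofs. Beyond basic integration theory we quote only two results. The
critical values of a $C^1$ function of one variable form a null set (Sard). A
continuous map of a nonempty compact convex subset of a locally convex space
into itself has a fixed point (Schauder--Tychonoff).

\subsection{Acknowledgements}
The splitting of the drag, the description of recollisions by time averages,
the distinction between short and long flights, and the use of a fixed point
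theorem go back to \cite{CMP,ACMP}. The way in which A2, A4 and A5 bound the
outgoing density is taken from \cite{CS}. Expanding in the number of
collisions is standard in transport theory; see for instance \cite{AL}.
Lemma~\ref{L:record} is a form of the classical first-contact argument, close
to Razumikhin's method for delay equations \cite[Chapter 5]{HV}. What we add
is its use in this problem, together with the barriers, the treatment of the
rear end, and the example in Section~\ref{S:reg}.

\section{Force on the Body}\label{S:force}

\subsection{Collisions and Flights}
Each end of the cylinder is a copy of the ball
$D=\{|x|<r_0\}\subset\R^{d-1}$. (If $d=1$, the transverse variables are
absent and $b=|D|=1$.) We label a collision with an end by $z=(t,x,w,\xi)$,
where $t>0$, $x\in D$, $w\ne0$ and $\xi\in\R^{d-1}$. Let $f_-(z)$ be the
density of the particles that arrive with velocity $(V(t)-w,\xi)$, and
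$f_+(z)$ the density of those that leave with velocity $(V(t)+w,\xi)$. Thus
$w>0$ at the right end and $w<0$ at the left end. In these variables the law
of reflection does not involve $V$. It is
\begin{equation}\label{reflect}
f_+=\cK f_-,\qquad
\cK f(z)=\alpha f(z)+(1-\alpha)\,b(\xi)\iint_{ww'>0}
k(w,w')f(t,x,w',\xi')\,dw'\,d\xi' .
\end{equation}

Write $\av V_{s,t}=\frac1{t-s}\int_s^tV$ and $\av V_{t,t}=V(t)$. Follow an
arriving particle backward along a straight line. It lies in the plane of the
same end at time $s$ exactly when
\begin{equation}\label{root}
\av V_{s,t}=u,\qquad\text{where } u=V(t)-w .
\end{equation}
If \eqref{root} has a root in $[0,t]$, we denote the last one by $s$. Then
$s<t$, since $w\neq0$. Let $\cR$ be the set of $z$ for which $s$ exists,
$s>0$ and $x-(t-s)\xi\in D$. These are the \emph{recollisions}, and the
preceding collision is
\[
Sz=\big(s,\ x-(t-s)\xi,\ u-V(s),\ \xi\big).
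\]
The particle stays on one side of the plane during $(s,t)$, so
$w(u-V(s))\ge0$. Since $D$ is convex, almost every particle with $z\notin\cR$
has never met the body. Free transport therefore means that
\begin{equation}\label{flight}
f_-=Uf_++(1-\chi_\cR)f^0,\qquad
Uf=\chi_\cR\cdot(f\circ S),\qquad f^0(z)=a_0(V(t)-w)\,b(\xi).
\end{equation}

\subsection{The Total Force}
By convexity again, the lateral side receives only particles that have not
collided before, and their mean horizontal velocity is zero because $a_0$ is
even. The two lateral laws considered in \cite{CS} conserve mass and emit a
density that is even in $u$ or in $u-V(t)$, respectively. So the lateral drag
is $\kappa V(t)$, where the constant $\kappa\geq 0$ is either zero or the
incoming flux. Adding the flux of momentum through the ends and using
\eqref{reflect}, we get
\begin{equation}\label{force}
F(t)=\kappa V(t)+\iiint w|w|\,(f_-+f_+)\,dx\,dw\,d\xi
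=\kappa V(t)+\iiint\lambda(w)f_-\,dx\,dw\,d\xi ,
\end{equation}
where
\[
\lambda(w)=\operatorname{sgn}(w)\,\ell(w),\qquad
\ell(w)=(1+\alpha)w^2+(1-\alpha)\int_0^\infty v^2k(v,w)\,dv .
\]
Replacing $f_-$ by $f^0$ gives the drag without recollisions,
\[
F_0(V)=\kappa V+|D|\int_\R\lambda(V-u)\,a_0(u)\,du .
\]
Put $\rho=f_--f^0$, which vanishes outside $\cR$. Then
\begin{equation}\label{split}
F=F_0(V)+r^R+r^L,\qquad
r^R(t)=\iiint_{w>0}\ell(w)\rho,\qquad r^L(t)=-\iiint_{w<0}\ell(w)\rho .
\end{equation}

\subsection{Assumptions}
We assume the following for some $\gamma_0>0$, with
$I=[V_\infty-\gamma_0,V_\infty]$. The symbol $\asymp$ means that the ratio of
the two sides lies between two positive constants.

\smallskip
\noindent\textbf{A1.} The functions $a_0,b,k$ are continuous and nonnegative,
$a_0$ and $b$ are bounded, and $a_0$ and $k$ are even in each variable.
Moreover $\int b=1$, $b(0)>0$, and mass is conserved:
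\begin{equation}\label{mass}
\int_0^\infty w\,k(w,w')\,dw=|w'| .
\end{equation}

\noindent\textbf{A2.} The kernel $k(w,w')$ is bounded for $w\in\R$,
$|w'|\le\gamma_0$.

\smallskip
\noindent\textbf{A3.} We have $\int_0^\infty w^2k(w,w')\,dw\asymp|w'|^p$ for
$0<|w'|\le\gamma_0$. On $(0,\infty)$ the function $\ell$ is $C^1$ with
$\ell'>0$. On $I$ the function $F_0$ is finite and $C^1$.

\smallskip
\noindent\textbf{A4.} The integral $\int_\R k(w,\eta-u)a_0(u)\,du$ is bounded
for $w\in\R$, $\eta\in I$.

\smallskip
\noindent\textbf{A5.} There is $\delta>0$ such that, for $|w|\le\gamma_0$ and
$\eta\in I$,
\[
(1-\alpha)\int_{-\infty}^{V_\infty-\gamma_0}k(w,\eta-u)\,a_0(u)\,du
\ge a_0(V_\infty)+\delta .
\]

These are the hypotheses of \cite{CS}, with those that are used there but not
listed made explicit. The condition $b(0)>0$ is used for the lower bound in
\cite[Lemma 5.1]{CS}, and $\ell'>0$ is assumed in \cite[Lemma 2.8]{CS} to get
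$B_0>0$; compare the list in \cite{CS2}. The regularity of $F_0$ is
presupposed by the definition of $B_0$ and $B_\infty$. Finally, A4 is printed
in \cite{CS} only for $|w|\le\gamma_0$ and with the integral taken over
$u\le V_\infty$. The wider range serves to make $f_+$ bounded for all
velocities and at both ends, as the existence theorem asserts. Our proof of
Theorem~\ref{T:rate} needs only the printed version.

The assumptions persist, with the same constants, when $\gamma_0$ is
decreased. We fix $\gamma_0\le1$ so small that
\begin{equation}\label{small}
q:=\alpha+\gamma_0\sup_{w\in\R,\ |w'|\le\gamma_0}k(w,w')<1,\qquad
a_0\le a_0(V_\infty)+\delta/2\ \text{ on }I .
\end{equation}
Note that $\ell(w)\asymp|w|^p$ for $0<|w|\le\gamma_0$. From now on
$0<\gamma<\gamma_0$, and the constants $c,C$ do not depend on $\gamma$, on
time, or on the motion.

\subsection{The Force without Recollisions}
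The last term in the next lemma is what will absorb the recollisions at the
left end.

\begin{lemma}\label{L:F0}
There is $\beta>0$ such that, for $V_1<V_2$ in $I$,
\[
F_0(V_2)-F_0(V_1)\ge\beta(V_2-V_1)+|D|\int_{V_1}^{V_2}\ell(u-V_1)a_0(u)\,du .
\]
In particular $\beta\le B_0\le B_\infty\le C$.
\end{lemma}

\begin{proof}
The left side is at least
$|D|\int[\lambda(V_2-u)-\lambda(V_1-u)]a_0(u)\,du$. The bracket is
nonnegative because $\lambda$ is increasing. For $V_1<u<V_2$ it is at least
$\ell(u-V_1)$. By A5 there is a compact interval $J$ strictly to the left of
$I$ with $\int_Ja_0>0$. On $J$ the bracket is at least $c(V_2-V_1)$, because
$\ell'$ is positive and continuous.
\end{proof}

\section{The Gas for a Given Motion}\label{S:gas}

In this section and the next, $V:[0,T]\to I$ is an arbitrary continuous
function, and all densities are restricted to $t<T$. By \eqref{root}, every
recollision has $u\in I$. Hence $|w|\le\gamma_0$ on both $\cR$ and $S(\cR)$.
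Let $d\mu=|w|\,dz$ be the flux measure. Continuity with respect to $V$ refers
to uniform convergence.

\begin{lemma}\label{L:flight}
The operator $U$ has norm at most one on $L^1(\mu)$, and $V\mapsto Uf$ is
continuous into $L^1(\mu)$ for each $f\in L^1(\mu)$. If $V_j\to V$, the
corresponding functions $\chi_{\cR_j}$ tend to $\chi_\cR$ almost everywhere.
\end{lemma}

\begin{proof}
Call $z$ \emph{regular} if either \eqref{root} has no root in $[0,t]$, or its
last root is positive and simple and $x-(t-s)\xi\notin\partial D$. The
function $s\mapsto\av V_{s,t}$ is $C^1$ on $(0,t)$, with derivative
$(\av V_{s,t}-V(s))/(t-s)$. By Sard's theorem, for every $(t,x)$ the point
$z$ is regular for almost all $(w,\xi)$. Both alternatives persist under small
changes of $V$ and $z$, and a simple last root moves continuously. So
$\chi_\cR$ and $S$ are continuous in $(V,z)$ at regular points.

The map $S$ is one-to-one, since $t$ is the first time after $s$ at which
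$\int_s^t(V-u)=0$. Differentiating this relation with $u$ fixed gives
\[
(V(t)-u)\,dt=(V(s)-u)\,ds .
\]
In the coordinates $(t,x,u,\xi)$, the map $S$ is $C^1$ at regular points,
fixes $u$ and $\xi$, and translates $x$. Hence it preserves $\mu$, which
bounds the norm of $U$. If $f$ is continuous with compact support, the
continuity of $V\mapsto Uf$ follows from dominated convergence. Such $f$ are
dense in $L^1(\mu)$.
\end{proof}

\begin{lemma}\label{L:gas}
The equations \eqref{reflect} and \eqref{flight} have exactly one bounded
nonnegative solution, namely
\begin{equation}\label{series}
f_-=\sum_{m\ge0}(U\cK)^m\varphi,\qquad f_+=\cK f_-,\qquad
\text{where }\varphi=(1-\chi_\cR)f^0 .
\end{equation}
It satisfies $f_\pm\le Cb$. Moreover $|F|\le C$, and $V\mapsto F$ is
continuous into $L^1(0,T)$.
\end{lemma}

\begin{proof}
Let $\|f\|$ be the least $M$ such that $|f|\le Mb$ almost everywhere. Then
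$\|Uf\|\le\|f\|$, and $\|\varphi\|+\|\cK\varphi\|\le C$ by A1 and A4. If $f$
vanishes for $|w|>\gamma_0$, as every function in the range of $U$ does, then
$\|\cK f\|\le q\|f\|$ by \eqref{small}. Therefore
\begin{equation}\label{terms}
0\le(U\cK)^m\varphi\le Cq^m\,b(\xi)\,\chi\{|w|\le\gamma_0\}\qquad(m\ge1),
\end{equation}
and \eqref{series} is a solution with $f_\pm\le Cb$.

Conversely, let $f_\pm$ be a bounded nonnegative solution. The bounded
function $f_+-\alpha f_-$ is $b(\xi)$ times a function independent of $\xi$,
so it is at most a multiple of $b$. Thus $f_-\le\alpha Uf_-+Mb$ for some $M$,
and iteration gives $\|f_-\|\le M/(1-\alpha)$. So $f_--\varphi$ has finite
norm, vanishes for $|w|>\gamma_0$, and is a fixed point of the contraction
$f\mapsto U\cK(\varphi+f)$. This gives \eqref{series}.

By \eqref{mass}, $\cK$ has norm at most one on $L^1(\mu)$. The finiteness of
$F_0$ implies $\int(1+|u|)a_0\,du<\infty$, so $f^0$ depends continuously on
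$V$ in $L^1(\mu)$. By Lemma~\ref{L:flight}, so does each term of
\[
\rho=-\chi_\cR f^0+\sum_{m\ge1}(U\cK)^m\varphi .
\]
By \eqref{terms} the same holds for the sum, and
$|\rho|\le Cb\,\chi\{|w|\le\gamma_0\}$. This bound turns convergence in
$L^1(\mu)$ into convergence in $L^1(dz)$. Since $\ell$ is bounded for
$|w|\le\gamma_0$, the assertions about $F$ follow from \eqref{split}.
\end{proof}

Neither $U$ nor $\cK$ couples the two ends. For Theorem~\ref{T:rate} we use
only the bound $f_-\le Cb$ for $w>0$. It involves $\cK\varphi$ only for
$0<w\le\gamma_0$, which is why the printed version of A4 is enough for that
theorem.

\section{Estimates of the Recollision Force}\label{S:est}

We write
\[
y=V_\infty-V\ge0,\qquad n=d+p .
\]
The estimates below hold for almost every $t\in(0,T)$.

\subsection{The Right End}

\begin{lemma}\label{L:right}
Put $\Delta(s)=(y(s)-y(t))_+$ for $0\le s\le t$. Then, for every $L>0$,
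\begin{equation}\label{right}
c\,\frac{\big(\av y_{0,t}-y(t)\big)_+^{p+1}}{(1+t)^{d-1}}\le r^R(t)\le
C\max_{(t-L)_+\le s\le t}\Delta(s)^{p+1}
+\frac C{L^n}\Big(\int_0^t\Delta\Big)^{p+1}.
\end{equation}
\end{lemma}

\begin{proof}
Particles arriving with $u<V_\infty-\gamma_0$ have not collided before. So A5
gives $f_+\ge(a_0(V_\infty)+\delta)b$ for $0<w\le\gamma_0$. Together with
\eqref{flight}, \eqref{small} and Lemma~\ref{L:gas}, this shows that
$\frac\delta2b\le\rho\le Cb$ on $\cR\cap\{w>0\}$.

The condition $x-(t-s)\xi\in D$ implies $|\xi|<2r_0/(t-s)$, and it holds
whenever $|x|<r_0/2$ and $|\xi|<r_0/(2(t-s))$. Now $b$ is bounded, integrable,
and bounded below near the origin. So the integral of $b$ over the pairs
$(x,\xi)$ satisfying this condition is comparable to $(1+t-s)^{1-d}$. Hence
\[
r^R(t)\asymp\int\frac{w^p\,dw}{(1+t-s)^{d-1}} ,
\]
where the integral is over the $w>0$ for which the equation
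$w=\av y_{s,t}-y(t)$ has a root, and $s$ is the last root.

By the intermediate value theorem, all $w$ with $0<w<\av y_{0,t}-y(t)$ occur.
This gives the lower bound. For the upper bound, note that
$w\le\av\Delta_{s,t}$. If $t-s\le L$, then $w\le\max_{[(t-L)_+,t]}\Delta$. If
$t-s>L$, then $w\le L^{-1}\int_0^t\Delta$ and the denominator is at least
$L^{d-1}$.
\end{proof}

\subsection{The Left End}

\begin{lemma}\label{L:left}
If $y(t)=\min_{[0,t]}y$, then $r^L(t)=0$. In all cases,
\[
r^L\le Cy^{p+1}\qquad\text{and}\qquad F_0(V)-E+r^L\le-\beta y .
\]
\end{lemma}

\begin{proof}
A recollision at the left end requires
$V(t)<u=\av V_{s,t}\le\max_{[0,t]}V\le V_\infty$. This proves the first
assertion. Since $f_-\ge0$, it also gives
\[
r^L(t)\le|D|\int_{V(t)}^{V_\infty}\ell(u-V(t))\,a_0(u)\,du .
\]
The two inequalities now follow from A3 and Lemma~\ref{L:F0}.
\end{proof}

\section{Motion of the Body}\label{S:motion}

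Let $V$ now be a solution on $[0,T]$ with values in $I$. Thus
\begin{equation}\label{ode}
y'=F_0(V)-E+r^R+r^L,\qquad y(0)=\gamma .
\end{equation}
We call $t$ a \emph{record time} of a function $\phi$ if $\phi(t)>0$ and
$\phi(t)\ge\phi(s)$ for all $s\le t$.

\begin{lemma}\label{L:record}
Let $\phi$ be Lipschitz on $[0,T]$ with $\phi(0)\le0$. If $\phi'\le0$ at
almost every record time, then $\phi\le0$ on $[0,T]$.
\end{lemma}

\begin{proof}
The function $m(t)=\max_{[0,t]}\phi_+$ is Lipschitz and $m(0)=0$. Suppose that
$m$ and $\phi$ are differentiable at $t\in(0,T)$. If $t$ is a record time,
then $m-\phi$ has a minimum at $t$, so $m'(t)=\phi'(t)$. Otherwise $m$ is
constant just to the left of $t$. Hence $m'\le0$ almost everywhere, and $m=0$.
\end{proof}

\subsection{The Upper Barrier}

\begin{lemma}\label{L:upper}
If $\gamma$ is small enough, independently of $T$, then $y\le\gamma$ and the
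upper bound in \eqref{main} holds on $[0,T]$.
\end{lemma}

\begin{proof}
Let
\[
g(t)=\gamma\,(1+t/\tau)^{-n},
\]
where $\tau\ge2n/\beta$ is to be chosen. Then $g'\ge-\beta g/2$. At a record
time $t$ of $y-g$ we have $\Delta(s)\le g(s)-g(t)$. We apply \eqref{right}
with $L=\theta(\tau+t)$, where $0<\theta\le\frac12$. For $s\ge t-L$,
\[
g(s)-g(t)\le\big((1-\theta)^{-n}-1\big)g(t)\le C\theta g(t),
\]
while $\int_0^\infty g=\gamma\tau/(n-1)$. Therefore
\[
r^R(t)\le C\gamma^p\big(\theta+\theta^{-n}\tau^{1-d}\big)\,g(t),
\]
with $C$ independent of $\theta$ and $\tau$. We make the coefficient of $g(t)$
at most $\beta/2$. If $d\ge2$, we use $\gamma^p\le1$ and choose first
$\theta$ small and then $\tau$ large. If $d=1$, then $p>0$, so we fix
$\theta$ and $\tau$ and take $\gamma$ small. By \eqref{ode} and
Lemma~\ref{L:left}, at almost every record time,
\[
y'\le-\beta y+\tfrac\beta2\,g\le-\tfrac\beta2\,g\le g' .
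\]
Lemma~\ref{L:record} gives $y\le g\le\gamma$. In particular
$V\in[V_0,V_\infty]$.

We now have $\Delta\le g$ for every $t$. So \eqref{right} with
$L=(\tau+t)/2$ and Lemma~\ref{L:left} give $r^R+r^L\le C\gamma^pg$, whence
$y'\le-B_0y+C\gamma^pg$. Since $g(s)\le e^{B_0(t-s)/2}g(t)$ for $s\le t$, we
conclude that
\[
y(t)\le\gamma e^{-B_0t}+C\gamma^p\int_0^te^{-B_0(t-s)}g(s)\,ds
\le\gamma e^{-B_0t}+C\gamma^pg(t).\qedhere
\]
\end{proof}

\subsection{The Lower Barrier}

\begin{lemma}\label{L:lower}
For the same $\gamma$, the lower bound in \eqref{main} holds on $[0,T]$.
\end{lemma}

\begin{proof}
Write $B=B_\infty$. The barrier is the left side of \eqref{main},
\[
h(t)=\gamma e^{-Bt}+\varepsilon\gamma^{p+1}\psi(t),\qquad
\psi(t)=\frac{t^{p+2}}{(1+t)^{n+p+2}},\qquad
\psi'(t)=\frac{t^{p+1}(p+2-nt)}{(1+t)^{n+p+3}} .
\]
The function $\psi'$ is bounded, and it is negative for $t>(p+2)/n$. So
$h'\le-\frac12B\gamma e^{-Bt}$ if $\varepsilon>0$ is small, independently of
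$\gamma$. Thus $h$ is decreasing and
\begin{equation}\label{haverage}
\av h_{0,t}-h(t)=-\frac1t\int_0^ts\,h'(s)\,ds\ge\frac{c\gamma t}{(1+t)^2},
\end{equation}
with $c$ independent of $\varepsilon$. At a record time $t$ of $h-y$ we have
\[
y(s)-y(t)\ge h(s)-h(t)\ge0\qquad(0\le s\le t).
\]
Hence $r^L(t)=0$ by Lemma~\ref{L:left}. By \eqref{right} and
\eqref{haverage}, after decreasing $\varepsilon$ once more,
\[
r^R(t)\ge\frac{c\gamma^{p+1}t^{p+1}}{(1+t)^{n+p+1}}
\ge\varepsilon\gamma^{p+1}(\psi'+B\psi)=h'+Bh .
\]
Since $V\in[V_0,V_\infty]$, we get $y'\ge-By+h'+Bh\ge h'$ at almost every
record time. Lemma~\ref{L:record} gives $y\ge h$.
\end{proof}

\section{Proof of the Asymptotic Behavior and of Existence}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:rate}]
The velocity starts in the interior of $I$. If it first reached $\partial I$
at a time $T$, Lemmas~\ref{L:upper} and~\ref{L:lower} would give
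$0<y(T)\le\gamma<\gamma_0$, which is a contradiction. So these lemmas apply
for every $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
For continuous $W:[0,\infty)\to I$, let $F_W$ be the drag given by
Lemma~\ref{L:gas}. That lemma provides a constant $M$ with $|E-F_W|\le M$ for
all $W$. Let $\mathcal W$ be the set of $M$-Lipschitz functions
$W:[0,\infty)\to I$. It is convex, and it is compact for locally uniform
convergence. Let $\pi:\R\to I$ be the nearest point projection, and put
\[
V_W(t)=V_0+\int_0^t\big(E-F_W(s)\big)\,ds .
\]
The map $W\mapsto\pi\circ V_W$ sends $\mathcal W$ into itself, and it is
continuous by Lemma~\ref{L:gas}. So it has a fixed point $W$. Up to the first
time at which $V_W$ reaches $\partial I$, we have $W=V_W$, so that $W$ is a
solution. By the preceding proof there is no such time. Hence $W$ is a
solution on $[0,\infty)$.
\end{proof}

The excluded case $d=1$, $p=0$ is a true exception. There \eqref{main} would
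give $y\asymp1/t$ for large $t$. Then $r^R$ would be at least of order
$t^{-1}\log t$ by \eqref{right}, while the other terms in \eqref{ode} are
$O(y)$. So $y$ would eventually increase, which is absurd.

\section{Regularity of the Velocity}\label{S:reg}

This section only explains why Theorem~\ref{T:exist} is stated for Lipschitz
velocities.

\subsection{A Sufficient Condition}
Suppose, as in \cite{CS2}, that $\alpha=0$ and that $k(w,\eta-u)a_0(u)$ is
dominated by an integrable function of $u$ for $|w|\le\gamma_0$ and
$\eta\in I$. Then every solution is $C^1$. Indeed, $\varphi$ is continuous at
regular points. If a term of \eqref{series} has this property, its image
under $\cK$ is continuous for $0<|w|\le\gamma_0$ by dominated convergence,
because for every $(t,x)$ almost all $(w',\xi')$ are regular. So the next
term has the property too. By \eqref{terms} and dominated convergence, $r^R$
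and $r^L$ are continuous for $t>0$, and they tend to zero as $t\to0$. We do
not know whether domination is also sufficient when $\alpha>0$.

\subsection{An Example with a Jump in the Acceleration}
We construct data satisfying A1--A5 such that, for a sequence
$\gamma_i\to0$, no solution is $C^1$. The point is that the integral in A4
can be discontinuous although $k$ and $a_0$ are continuous.

\smallskip
\noindent\emph{The data.} Take $\alpha=\kappa=0$, $V_\infty=3$,
$\gamma_0\le\frac12$, and any $b$ as in A1. With $\Lambda(u)=(1-|u|)_+$, let
\[
a_0(u)=\sum_{j\in\mathbb Z}\Lambda\big(2^{|j|}(u-10j)\big),
\]
which vanishes on $I$. Fix a continuous function $\zeta$ with
$\chi_{[3,9]}\le\zeta\le\chi_{[2,10]}$. Given a $1$-Lipschitz function
$\sigma:\R\to[0,1]$, define for $w,w'\ge0$
\begin{align*}
k_*(w,w')&=\zeta(2w')\,\zeta(w+3)
+\sum_{j\ge1}2^j\zeta(2w'-20j)\,\zeta\big(2^j[w-\sigma(w'-10j)]\big),\\
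k(w,w')&=\varepsilon k_*(w,w')+c_1(w')\Lambda(w-2)+c_2(w')\Lambda(w-4),
\end{align*}
and extend evenly. Here $c_1,c_2$ are determined by
$\int_0^\infty wk\,dw=w'$ and $\int_0^\infty w^2k\,dw=3w'$. For
$\varepsilon=0$ they are positive multiples of $w'$. The first two moments of
$k_*$ are bounded and vanish for $w'\le1$. So we can fix $\varepsilon>0$,
independent of $\sigma$, such that $0\le c_1,c_2\le Cw'$. Then
$\ell(w)=w^2+3|w|$, the function $F_0$ does not depend on $\sigma$, and
A1--A3 hold with $p=1$ and $E=F_0(3)>0$.

For $w\ge0$ and $\eta\in I$ we have
\[
A(w,\eta):=\int_\R k_*(w,\eta-u)a_0(u)\,du
=\zeta(w+3)+\sum_{j\ge1}\int\Lambda(v)\,
\zeta\big(2^j[w-\sigma(\eta-2^{-j}v)]\big)\,dv ,
\]
and only $u\le1$ contributes. The last argument of $\zeta$ is within $1$ of
$2^j(w-\sigma(\eta))$. So the $j$th term vanishes unless this number lies in
$[1,11]$, and it equals one if the number lies in $[4,8]$. Hence $A\le5$ and,
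for $0\le w\le\gamma_0$,
\begin{equation}\label{jump}
A(w,\eta)=1\ \text{ if }w\le\sigma(\eta),\qquad
A(w,\eta)\ge2\ \text{ if }w>\sigma(\eta).
\end{equation}
This gives A4 and A5. Omitting the sum over $j$ from $k_*$ produces a second
admissible kernel $\bar k$, with the same $F_0$ and with $A=1$ for
$w\le\gamma_0$.

\smallskip
\noindent\emph{The force.} Let $B=F_0'(3)$ and define $t_1$ by
$e^{-Bt_1}=\frac23$. For either kernel, \eqref{main} and the bound
$|r^R|+|r^L|\le C\gamma^2$ show that every solution satisfies
$V'=\gamma Be^{-Bt}(1+o(1))$ on $[0,2t_1]$ as $\gamma\to0$. So $V$ is
strictly increasing there and $r^L=0$. Both kernels vanish for
$w,w'\le1$, so $f_+=\varepsilon A(w,V(t))\,b$ for $0<w\le\gamma_0$. Let
$t_D(x,\xi)$ be the time at which $x-t\xi$ leaves $D$. Then
\begin{equation}\label{exforce}
r^R(t)=\varepsilon\iint b(\xi)\int_0^{V(t)-\av V_{(t-t_D)_+,t}}
\ell(w)\,A\big(\av V_{s,t}-V(s),\,V(s)\big)\,dw\,dx\,d\xi .
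\end{equation}
If $A$ is replaced by $1$, this is a Lipschitz functional of $V|_{[0,t]}$ in
the uniform norm. By Gronwall's inequality, \eqref{newton} with that force
has at most one solution.

\smallskip
\noindent\emph{The choice of $\sigma$.} For large $i$, let $\bar V_i$ be the
solution for $\bar k$ with $\gamma_i=4^{-i}$, and set
\[
\sigma(\bar V_i(s))=\av{\bar V_i}_{s,t_1}-\bar V_i(s),\qquad 0\le s\le t_1 .
\]
This defines $\sigma$ on a subinterval of $[3-\gamma_i,3-\gamma_i/2]$, with
$0\le\sigma\le\gamma_i/2$ and with $\sigma=0$ at the right endpoint. On
$[0,t_1]$ we have
$0\le\partial_s\av{\bar V_i}_{s,t_1}\le\frac12\sup\bar V_i'\le\inf\bar V_i'$,
so $|\sigma'|\le1$. The gap to the next subinterval has length at least
$\gamma_i/4$, and $\sigma$ changes by at most $\gamma_i/8$ across it. Hence
$\sigma$ extends to a $1$-Lipschitz function from $\R$ to $[0,1]$.

\smallskip
\noindent\emph{The jump.} Let $V$ be any solution for the resulting kernel
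$k$, with $\gamma=\gamma_i$ and $i$ large. Suppose that $V=\bar V_i$ on
$[0,t]$ for some $0\le t<t_1$. Then
\begin{equation}\label{below}
\av V_{s,t}-V(s)<\sigma(V(s))\qquad(0\le s\le t).
\end{equation}
By continuity this remains true for slightly larger $t$. For those $t$ we
have $A=1$ in \eqref{exforce}, so the identity $V=\bar V_i$ extends by
uniqueness. Thus $V=\bar V_i$ on $[0,t_1]$. For $s<t_1<t\le2t_1$ the
inequality \eqref{below} is reversed, and then $A\ge2$ by \eqref{jump}. The
remaining particles, those with $s\ge t_1$, have $w\le V(t)-V(t_1)$, which
tends to zero as $t\downarrow t_1$. Therefore
\[
\liminf_{t\downarrow t_1}r^R(t)\ge2\lim_{t\uparrow t_1}r^R(t)>0,
\]
and $V$ is not differentiable at $t_1$.

\end{document}
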